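\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbf E}\newcommand{\bK}{\mathbf K}\newcommand{\bx}{\mathbf x}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\IS}{\mathbb S}
\newcommand{\ff}{\mathsf f}\newcommand{\fmin}{\mathsf{min}}\newcommand{\vc}{\mathsf{vcyc}}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\pt}{\mathrm{pt}}\newcommand{\id}{\mathrm{id}}\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\map}{map}
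\DeclareMathOperator{\Sw}{Sw}\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\THH}{THH}\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\title[Localizing invariants over virtually cyclic groups]
{Localizing invariants over virtually cyclic groups: an induction theory approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the families of subgroups of a virtually cyclic group whose assembly map is an equivalence for all localizing invariants. The coefficients are arbitrary stable $\infty$-categories with group action, and the invariants need not commute with filtered colimits. For the infinite dihedral group this extends a theorem of Davis, Quinn and Reich from $K$-theory to every localizing invariant. For finite groups the answer lies strictly between the hyperelementary groups and the Dress groups, and Morava $E$-theory shows that it is sharp already in $K$-theory.
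\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$. A \emph{$G$-category} is a small idempotent complete stable $\infty$-category $\cC$ with an action of $G$. For a $G$-space $X$ we write $\cC[X]$ for the colimit of the constant diagram $\cC$ over $X$, with the diagonal action. For a $G$-set this is a direct sum of copies of $\cC$. A \emph{localizing invariant} is a functor $E$, from small idempotent complete stable $\infty$-categories to a cocomplete stable $\infty$-category, that preserves zero and takes Karoubi sequences to cofiber sequences. It is \emph{finitary} if it also preserves filtered colimits. Nonconnective $K$-theory and $\THH$ are finitary, whereas $\TC$ is not. The functor
\[
G/H\longmapsto E(\cC[G/H]_{hG})\simeq E(\cC_{hH})
\]
on the orbit category extends by colimits to a homology theory $X\mapsto\bE^G_\cC(X)$ on $G$-CW-complexes, see \cite{DL,BKW}. If $E=K$ and $\cC$ consists of the perfect complexes over a ring $R$, with trivial action, its value on $G/H$ is $K(RH)$.

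A family $\ff$ of subgroups of $G$, with classifying space $E_\ff G$, has an \emph{assembly map}
\begin{equation}\label{assembly}
\bE^G_\cC(E_\ff G)\longrightarrow \bE^G_\cC(\pt)=E(\cC_{hG}).
\end{equation}
The Farrell--Jones conjecture \cite{FJ} concerns $E=K$ and the family $\vc$ of virtually cyclic subgroups. It is vacuous if $G$ is itself virtually cyclic, and one then asks how small $\ff$ can be.

Davis, Quinn and Reich \cite{DQR} showed that in the $K$-theory of additive categories the cyclic subgroups suffice for the infinite dihedral group $D_\infty$. An algebraic approach is given in \cite{DKR}. Quinn \cite{Quinn} and Bartels, Farrell and L\"uck \cite{BFL} reduced the $K$-theory of any virtually cyclic group, again with linear coefficients, to the possibly infinite hyperelementary subgroups. In $A$-theory, Ullmann and Winges \cite{UW} reduced a finite group to its \emph{Dress} subgroups, those with a normal series whose successive quotients are a $p$-group, a cyclic group and an $\ell$-group. Bunke, Kasprowski and Winges \cite{BKW} carried the methods behind \cite{DQR} and \cite{UW} over to $G$-categories, but only for finitary invariants. This restriction matters in general: for $\TC$ and the family $\vc$, the map \eqref{assembly} need not be surjective when $G=\Z^2$ \cite{LRRV}.

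We remove the restriction for all virtually cyclic groups and find the exact condition on the family.

\begin{definition}\label{def-essential}
A group is \emph{essential} if it has one of the following forms, where $p\neq\ell$ are primes.
\begin{enumerate}
\item[(a)] $C\rtimes Q$, with $C$ finite cyclic of order prime to $\ell$ and $Q$ a finite $\ell$-group. These are the finite hyperelementary groups.
\item[(b)] $(A\times C)\rtimes Q$, with $A$ a finite abelian $p$-group, $C$ finite cyclic of order prime to $p\ell$, and $Q$ a finite $\ell$-group that acts on $C$ through powers of $c\mapsto c^p$.
\item[(c)] A group with a central infinite cyclic subgroup of $p$-power index. Equivalently, $P\rtimes\Z$ with $P$ a finite $p$-group and an action of $p$-power order.
\end{enumerate}
A family $\ff$ of subgroups of $V$ is \emph{adequate} if it has finitely many members $H_1,\dots,H_r$ such that each essential subgroup of $V$ is conjugate to a subgroup of some $H_i$.
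\end{definition}

For a homomorphism $\varphi\colon\Gamma\to V$, let $\varphi^*\ff$ consist of the subgroups whose image belongs to $\ff$. Sections~\ref{sec-main} and~\ref{sec-induction} are devoted to our main result.

\begin{theorem}\label{thm-main}
Let $\varphi\colon\Gamma\to V$ be a surjection onto a virtually cyclic group, and let $\ff$ be an adequate family of subgroups of $V$. Then
\[
\bE^\Gamma_\cC(E_{\varphi^*\ff}\Gamma)\longrightarrow E(\cC_{h\Gamma})
\]
is an equivalence for every $\Gamma$-category $\cC$ and every localizing invariant $E$.
\end{theorem}

The essential subgroups of $D_\infty$ are the cyclic ones, and they form an adequate family. So Theorem~\ref{thm-main} contains \cite[Theorems 1.1 and 2.1]{DQR}. Our second result, proved in Section~\ref{sec-converse}, is the converse.

\begin{theorem}\label{thm-converse}
Let $\ff$ be a family of subgroups of a virtually cyclic group $V$. If the assembly map is surjective on $\pi_0$ for all $V$-categories and all spectrum-valued localizing invariants, then $\ff$ is adequate. For finite $V$ it is enough to assume this for $K$-theory.
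\end{theorem}

Let $\fmin$ be the class consisting of the finite essential groups and the products $C\times W$, where $C$ is finite cyclic and $W$ is infinite and essential.

\begin{corollary}\label{cor-min}
For every group $G$, every $G$-category $\cC$ and every localizing invariant $E$, the map
\[
\bE^G_\cC(E_{\fmin}G)\longrightarrow\bE^G_\cC(E_{\vc}G)
\]
is an equivalence. Among the classes of virtually cyclic groups that are closed under subgroups and isomorphisms, $\fmin$ is the smallest with this property.
\end{corollary}

\begin{example}
The Dress groups $\Sigma_4$ and $SL_2(\F_3)$ are not essential, so the $K$-theory of their group algebras over any ring spectrum is assembled from proper subgroups. The group $A_4$ is essential, so hyperelementary induction fails in the $K$-theory of stable $\infty$-categories. Arithmetic also enters: $C_5^2\times\Sigma_3$ is essential and $C_7^2\times\Sigma_3$ is not.
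\end{example}

\begin{example}
The finiteness condition in Definition~\ref{def-essential} is needed even over $\Z$. Let $V=\langle c\rangle\times\langle t\rangle=C_6\times\Z$, and let $E$ be the $5$-completion of $\THH$. An essential subgroup contains at most one of the elements $ct^{6^k}$, for otherwise it would contain $c$. Hence $\sum_k5^k\,ct^{6^k}\in\Z[V]^\wedge_5=\pi_0E(\Z[V])$ is not in the image of the assembly map for the family of essential subgroups.
\end{example}

\begin{remark}\label{rem-sums}
If $E$ preserves countable direct sums, the proof of Theorem~\ref{thm-main} needs only that $\ff$ contain the essential subgroups. Our proof that the \emph{infinite} essential groups are necessary uses an invariant that is not finitary. For groups that are not virtually cyclic we prove only the relative statement of Corollary~\ref{cor-min}.
\end{remark}

The proofs use no controlled topology, and several of their ingredients are adapted from earlier work. The projective line is the classical source of Bass--Heller--Swan decompositions; see \cite{KK} for such decompositions of localizing invariants. Frobenius operators and $p$-torsion in Nil-terms are treated along the lines of \cite{Stienstra,HL}. The categorical telescope is of a kind used in \cite{Efimov,RSW}. Our use of Grassmannians is modelled on the abelian induction theorem for complex oriented rings in \cite{CMNN}, and our torsion complexes on those of Oliver \cite{Oliver}. That Morava $E$-theory detects abelian groups of higher rank goes back to \cite{HKR}.

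\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

Let $\cS$ be the category of finite spectra, with trivial action. We write $\ind_H^G$ for the left adjoint of restriction and omit restriction from the notation. Then
\[
\cC\otimes\ind_H^G\cB\simeq\ind_H^G(\cC\otimes\cB),\qquad
(\ind_H^G\cB)_{hG}\simeq\cB_{hH},\qquad
\cC[G/H]\simeq\ind_H^G\cC .
\]
Karoubi sequences are preserved by tensor products, direct sums, homotopy orbits and filtered colimits.

A \emph{localizing invariant of $G$-categories} is a functor $\Theta$ from $G$-categories to a stable $\infty$-category that preserves zero and takes Karoubi sequences to cofiber sequences. It \emph{vanishes on $H$} if $\Theta\circ\ind_H^G=0$. Let $\Fun_G(\cA,\cB)$ be the stable category of equivariant exact functors. By the usual additivity argument, $f\mapsto\Theta(f)$ defines a homomorphism on $K_0\Fun_G(\cA,\cB)$. We prove the following strong form of Theorem~\ref{thm-main}.

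\begin{theorem}\label{thm-strong}
Let $V$ be virtually cyclic. A localizing invariant of $V$-categories that vanishes on all members of an adequate family is zero.
\end{theorem}

The space $E_\ff V$ is a model for $E_{\varphi^*\ff}\Gamma$, and $\bE^\Gamma_\cC(X)\simeq\bE^V_{\cC'}(X)$ for $V$-CW-complexes $X$, where $\cC'=\cC_{h\ker\varphi}$. So Theorem~\ref{thm-main} follows from Theorem~\ref{thm-strong} and the next lemma. The lemma needs an argument because $E$ may not preserve infinite sums.

\begin{lemma}\label{lem-cofiber}
Let $\ff$ be any family of subgroups of a virtually cyclic group $V$. The cofiber of the assembly map, as a functor of $\cC$, is a localizing invariant that vanishes on all members of $\ff$.
\end{lemma}

\begin{proof}
It is localizing because it is a colimit of localizing invariants. Let $\cC=\ind_H^V\cB$ with $H\in\ff$. For a $V$-set $T$ we have $\cC[T]_{hV}\simeq\cB[T]_{hH}$. If $H$ has finite index, then a $V$-orbit is a finite union of $H$-orbits, so $\bE^V_\cC(X)\simeq\bE^H_\cB(X)$. Since $E_\ff V$ is $H$-contractible, the cofiber vanishes. In particular the lemma holds for finite groups.

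There remains the case that $V$ is infinite and $H$ is finite. Let $V$ act properly, cocompactly and without inversions on a simplicial line $L$, with vertex set $L_0$ and edge set $L_1$. We claim that for all $X$
\begin{equation}\label{line}
\bE^V_\cC(L\times X)\xrightarrow{\ \simeq\ }\bE^V_\cC(X).
\end{equation}
It is enough to take $X=V/W$, where the map is $\bE^W_\cC(L)\to\bE^W_\cC(\pt)$. If $W$ is finite, $L$ is $W$-contractible. If $W$ is infinite, then $\cC$ restricts to a finite sum of $W$-categories induced from finite subgroups. So we may assume $W=V$.

Put $h(T)=E(\cB[T]_{hH})$ for an $H$-set $T$, and choose a vertex $v$ fixed by $H$. Let $d,d'\colon L_1\to L_0$ send an edge to the end farther from $v$ and the end nearer to $v$. Then $\bE^V_\cC(L)$ is the cofiber of $h(d)-h(d')$, since this map differs from the cellular boundary by a sign on a direct summand. Use $d$ to identify $L_1$ with $L_0-v$. The component of $h(d)-h(d')$ in $h(L_0-v)$ is then $1-E(\nu)$, where the functor $\nu$ moves each summand one step towards $v$ and discards those that arrive. Every object is killed by a power of $\nu$. So $\bigoplus_{k\geq0}\nu^k$ exists and induces an inverse of $1-E(\nu)$. Hence $h(v)\to\bE^V_\cC(L)$ is an equivalence, and \eqref{line} follows.

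By \eqref{line} the cofiber of the assembly map is built, over the cells of $L$, from the corresponding cofibers for finite subgroups $W$. As a $W$-category, $\cC$ is a sum of categories induced from subgroups $W\cap gHg^{-1}\in\ff$. Collecting the terms that belong to the same subgroup makes this sum finite, and the first paragraph applies.
\end{proof}

We next replace $\cS$ by a Nil-category. Let $\Fil$ be the category of sequences $\cdots\to a_i\to a_{i+1}\to\cdots$ in $\cS$ that are zero for $i\ll0$ and constant for $i\gg0$. Let $\cN\subset\Fil$ consist of those that are zero for $i\gg0$. Regard $D_\infty$ as the isometry group of $\Z$. Its translation subgroup $C_\infty=\Z$ acts on $\Fil$ and on $\cN$.

\begin{lemma}\label{lem-P1}
There are Karoubi sequences of $D_\infty$-categories
\[
\ind_{C_\infty}^{D_\infty}\cN\to\cP\to\cS
\qquad\text{and}\qquad
\cP_0\to\cP\to\cP_1,
\]
where $\cP_0$ and $\cP_1$ are induced from subgroups of order two.
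\end{lemma}

\begin{proof}
We have $\ind_{C_\infty}^{D_\infty}\Fil=\Fil\times\Fil^-$, where $\Fil^-$ is defined with the opposite order of $\Z$. Taking colimits maps this to $\ind_{C_\infty}^{D_\infty}\cS=\cS\times\cS$. Let $\cP=\Fil\times_\cS\Fil^-$ be the pullback along the diagonal. On the objects that are constant outside $[-m,m]$, the functor $\cP\to\cS$ has a fully faithful left adjoint. The union over $m$ gives the first sequence.

Let $P(i,j)\in\cP$ be the pair whose first entry is $\IS$ in positions $\geq i$ and whose second entry is $\IS$ in positions $\leq j$. The cofibers of the evident maps between these objects generate the kernel of $\cP\to\cS$, so the $P(i,j)$ generate $\cP$. The cofiber sequences
\[
P(i,j)\to P(i-1,j)\oplus P(i,j+1)\to P(i-1,j+1)
\]
show that those with $j-i\in\{0,1\}$ suffice. The mapping spectrum from $P(i,j)$ to $P(i',j')$ is $\IS$ if $i'\leq i$ and $j\leq j'$, and it is zero if exactly one of these inequalities holds.

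Let $\cP_d$ be the thick subcategory generated by the $P(i,i+d)$, for $d=0,1$. These generators are mutually orthogonal, and $D_\infty$ permutes them transitively with stabilizers of order two. So $\cP_d$ is induced from such a stabilizer. There are no nonzero maps from $\cP_1$ to $\cP_0$, and therefore $\cP/\cP_0\simeq\cP_1$.
\end{proof}

The next two lemmas take the place of the hypothesis on filtered colimits.

\begin{lemma}\label{lem-telescope}
Let $\cA$ be the colimit of $G$-categories $\cA_0\xrightarrow{s}\cA_1\xrightarrow{s}\cdots$, and put $\cB=\bigoplus_n\cA_n$. For every localizing invariant $\Theta$, the cofiber of $1-\Theta(s)\colon\Theta(\cB)\to\Theta(\cB)$ is $\Theta(\cA)$.
\end{lemma}

\begin{proof}
Let $\cT$ be the category of sequences of objects $a_n\in\cA_n$ with maps $sa_n\to a_{n+1}$ that are invertible for large $n$. Let $\cT_0$ consist of those that are eventually zero. Evaluation $e_m$ at $m$ has the fully faithful left adjoint $j_m(a)=(0,\dots,0,a,sa,s^2a,\dots)$. Restricting $e_m$ to the sequences whose maps are invertible from $m$ on, and passing to the colimit over $m$, we obtain a Karoubi sequence $\cT_0\to\cT\to\cA$.

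Let $i_m(a)$ have $a$ in position $m$ and zero elsewhere. The functors $i=(i_m)\colon\cB\to\cT_0$ and $j=(j_m)\colon\cB\to\cT$ have left inverses $e=(e_m)$ and $c=(c_m)$. Here $c_0=e_0$, and $c_m$ is the cofiber of $sa_{m-1}\to a_m$. We show that $[ie]=[\id]$ and $[jc]=[\id]$ in $K_0$.

On $\cT_0$, let $q_m$ replace $a_0,\dots,a_{m-1}$ by zero. There are cofiber sequences $q_{m+1}\to q_m\to i_me_m$. On $\cT$, put $q_0=\id$ and let $q_{m+1}$ be the cofiber of $j_me_mq_m\to q_m$. By induction $c_nq_m$ is $0$ for $n<m$ and $c_n$ for $n\geq m$, so we have cofiber sequences $j_mc_m\to q_m\to q_{m+1}$. In both cases each object is killed by almost all $q_m$. We can therefore sum the cofiber sequences over $m$ and cancel the class of $\bigoplus_{m\geq1}q_m$, which gives the two identities.

Thus $\Theta(i)$ and $\Theta(j)$ are equivalences. The cofiber sequences $j_{m+1}s\to j_m\to i_m$ identify $\Theta(\cT_0)\to\Theta(\cT)$ with $1-\Theta(s)$.
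\end{proof}

The $\infty$-category of $G$-categories is compactly generated. One generator is $\ind_1^G$ of the free category on an arrow. For a $G$-set $S$, call $f\in\Fun_G(\cK,\cA)$ \emph{$S$-negligible} if its class in $K_0$ lifts along the sum functor $\nabla\colon\cA[S]\to\cA$.

\begin{lemma}\label{lem-criterion}
Let $G$ be countable. Suppose that $\cA$ has countably many objects up to equivalence and countable morphism groups, and that every equivariant exact functor from a compact $G$-category to $\cA$ is $S$-negligible. If $\Theta$ is localizing and $\Theta(\cB[S])=0$ for all $\cB$, then $\Theta(\cA)=0$.
\end{lemma}

\begin{proof}
The countability assumptions make $\cA$ an $\aleph_1$-compact $G$-category; compare \cite[Section 3]{RSW}. So it is the colimit of a sequence of compact ones $\cA_n$. The functor $K_0\Fun_G(\cA_n,-)$ preserves filtered colimits. After passing to a subsequence, each transition functor $s_n\colon\cA_n\to\cA_{n+1}$ therefore satisfies $[s_n]=[\nabla g_n]$ for some $g_n\colon\cA_n\to\cA_{n+1}[S]$.

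Two objects $x,y$ of a stable category have the same class in $K_0$ if and only if there are cofiber sequences $u\to x\oplus w\to v$ and $u\to y\oplus w\to v$ \cite[Lemma 2.4]{Thomason}. Choose such sequences for every $n$ and take their sum. On $\cB=\bigoplus_n\cA_n$ this gives $[s]=[\nabla g]$ with $g\colon\cB\to\cB[S]$. Hence $\Theta(s)=0$, and Lemma~\ref{lem-telescope} gives $\Theta(\cA)=0$.
\end{proof}

The hypothesis of Lemma~\ref{lem-criterion} is supplied by the following proposition, whose proof is postponed to Section~\ref{sec-induction}.

\begin{proposition}\label{prop-induction}
Let $S$ be a $G$-set in which each essential subgroup has a fixed point. Assume one of the following.
\begin{enumerate}
\item[(I)] $G$ is finite and $\cA=\cS$.
\item[(II)] $G$ acts on $\cA=\cN$ through a surjection $\pi\colon G\to\Z$ whose kernel is finite and has a fixed point in $S$.
\end{enumerate}
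Then every equivariant exact functor from a compact $G$-category to $\cA$ is $S$-negligible.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-strong}]
Let $\Theta$ vanish on the members $H_1,\dots,H_r$ of Definition~\ref{def-essential}. It then vanishes on their conjugates and subgroups. For a subgroup $G\subset V$ and a $G$-category $\cC$, consider the localizing invariant $\Theta'=\Theta(\ind_G^V(\cC\otimes-))$ of $G$-categories. It vanishes on each subgroup of $G$ on which $\Theta$ does.

If $G$ is finite, let $S$ be the union of the orbits $G/H$ with $H$ essential. Lemma~\ref{lem-criterion} and case (I) give $\Theta'(\cS)=0$. So $\Theta$ vanishes on all finite subgroups, and we may assume that $V$ is infinite.

Choose a homomorphism $V\to D_\infty$ with finite kernel and with image $C_\infty$ or $D_\infty$. Let $G$ be the preimage of $C_\infty$, and let $\pi\colon G\to\Z$ be either of the two surjections. The $G$-set $S=G/\ker\pi\amalg\coprod_iV/H_i$ has finitely many orbits, and $\Theta'$ vanishes on its isotropy groups. Hence $\Theta'(\cB[S])=0$ for all $\cB$. Lemma~\ref{lem-criterion} and case (II) give $\Theta'(\pi^*\cN)=0$.

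Now pull the sequences of Lemma~\ref{lem-P1} back to $V$ and tensor them with a $V$-category $\cC$. The categories $\cC\otimes\cP_d$ are finite sums of categories induced from finite subgroups, so $\Theta(\cC\otimes\cP)=0$. The kernel of $\cC\otimes\cP\to\cC$ is a sum of one or two categories $\ind_G^V(\cC\otimes\pi^*\cN)$. Therefore $\Theta(\cC)=0$.
\end{proof}

Adequacy was used only to obtain $\Theta'(\cB[S])=0$. If $\Theta$ preserves countable sums, we may instead form $S$ from the orbits of all essential subgroups. This proves the first assertion of Remark~\ref{rem-sums}.

\section{Induction for functors on compact categories}\label{sec-induction}

In this section we prove Proposition~\ref{prop-induction}. Fix a compact $G$-category $\cK$ and $f\in\Fun_G(\cK,\cA)$. Let $W\subset G$ have finite index. Coinduction from $W$ preserves filtered colimits, so $\cK$ is compact as a $W$-category. Put
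\[
M(W)=\coker\bigl(K_0\Fun_W(\cK,\cA[S])\to K_0\Fun_W(\cK,\cA)\bigr),
\]
and let $\xi_W\in M(W)$ be the class of $f$. We must show that $\xi_G=0$.

The group $M(W)$ is a module over the commutative ring $\Sw(W)=K_0\Fun(BW,\cS)$. The categories $\Fun_W$ are homotopy fixed points, so there are induction maps for subgroups $W'\subset W$ of finite index, and
\begin{equation}\label{frobenius}
\ind_{W'}^W(z)\cdot\xi_W=\ind_{W'}^W(z\cdot\xi_{W'})\qquad(z\in\Sw(W')).
\end{equation}
If $H\subset W$ fixes a point of $S$, then $\nabla$ has an $H$-equivariant section. By adjunction, a functor that factors through a sum of categories induced from such subgroups has class zero in $M(W)$. In particular $M(W)=0$ if $W$ is essential.

\begin{lemma}\label{lem-compact}
Every $g\in\Fun_W(\cK,\cA)$ is a compact object of $\Fun_W(\cK,\Ind\cA)$.
\end{lemma}

\begin{proof}
If $\cK$ is the generator, this says that an arrow between compact objects is compact in the arrow category. The assertion passes to finite colimits and retracts in $\cK$, since these give finite limits and retracts of mapping spectra.
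\end{proof}

\begin{lemma}\label{lem-nil}
In case \textup{(II)} the following hold.
\begin{enumerate}
\item[(i)] $\xi_W=0$ for all but finitely many $W$.
\item[(ii)] If $Z\in\Fun(BW,\cS)$ and $Z[1/p]=0$, then $[Z]\cdot\xi_W$ is killed by a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\Fil$ put $(\sigma a)_i=a_{i-1}$, and let $\tau_a\colon\sigma a\to a$ be given by the structure maps. Let $\Lambda\colon\cN\to\cS[\Z]\to\Fil$ forget the structure maps and then adjoin them freely, so that $(\Lambda a)_i=\bigoplus_{j\leq i}a_j$. All of this is equivariant, and $\Lambda$ commutes with $\sigma$.

For $g\in\Fun_W(\cK,\cN)$ we have two maps $\tau=\tau_{\Lambda g}$ and $\nu=\Lambda(\tau_g)$ from $\sigma\Lambda g$ to $\Lambda g$. By naturality they commute, and they become homotopic after composition with the counit $\Lambda g\to g$. We obtain a cofiber sequence
\begin{equation}\label{characteristic}
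\sigma\Lambda g\xrightarrow{\ \tau-\nu\ }\Lambda g\longrightarrow g,
\end{equation}
as one checks on homotopy groups. The cofiber of $\tau$ takes values in $\cN$ and factors through $\cS[\Z]$, which is a sum of categories induced from $W\cap\ker\pi$. So this cofiber and its shifts vanish in $M(W)$. Computing the cofiber of $\tau(\tau-\nu)=(\tau-\nu)\tau$ in two ways now gives $[\sigma g]=[g]$ in $M(W)$. Finally, the colimit of $g\to\sigma^{-1}g\to\sigma^{-2}g\to\cdots$ in $\Fun_W(\cK,\Ind\cN)$ is zero. By Lemma~\ref{lem-compact}, $\tau_g^n=0$ for some $n$, and then also $\nu^n=0$.

(i) Choose $n$ with $\tau_f^n=0$ in $\Fun_G(\cK,\cN)$. All but finitely many $W$ satisfy $\pi(W)=m\Z$ with $m\geq n$. For such a $W$ put $(ra)_i=a_{mi}$ and $(r'b)_i=b_{\lfloor i/m\rfloor}$. The functors $r$ and $r'$ are $W$-equivariant if $W$ acts on the target of $r$ through $\pi/m$. Since $\tau_{rf}=r(\tau_f^m)=0$, the sequence \eqref{characteristic} for this action shows that $rf$ factors through $\cS[\Z]$. So $[r'rf]=0$ in $M(W)$.

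The cofiber of $r'rf\to f$ takes values in the category of sequences that vanish on $m\Z$. That category is the direct sum of the blocks supported between consecutive multiples of $m$, so it is induced from $W\cap\ker\pi$. Hence $\xi_W=0$.

(ii) Put $g=Z\otimes f$. By Lemma~\ref{lem-compact}, $p^j\cdot\id_g=0$ for some $j$. Choose $n$ with $\nu^n=0$, and then a power $q\geq n$ of $p$ such that $p^j$ divides $\binom qi$ for $0<i<n$. Then $(\tau-\nu)^q=\tau^q$. In $M(W)$, the cofiber of the left side has class $\sum_{i<q}[\sigma^ig]=q[g]$, and the cofiber of the right side has class zero.
\end{proof}

The next lemma applies in both cases. It is the source of the groups in Definition~\ref{def-essential}(b).

\begin{lemma}\label{lem-quotient}
Let $\phi\colon\Sw(W)\to k$ be a ring homomorphism to a field. Assume that $\phi$ kills the annihilator of $\xi_W$ and all classes induced from proper subgroups of finite index. Let $\overline W$ be a finite quotient of $W$. Let $\ell$ be the characteristic of $k$ or, if that is zero, a prime not dividing $|\overline W|$.
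\begin{enumerate}
\item[(i)] $\overline W=N\rtimes Q$, where $N$ is abelian of order prime to $\ell$ and $Q$ is an $\ell$-group.
\item[(ii)] If the Sylow $p$-subgroup of $N$ is not cyclic, there is $Z\in\Fun(B\overline W,\cS)$ with $Z[1/p]=0$ and $\phi[Z]\neq0$.
\item[(iii)] $\overline W$ is essential.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite $\overline W$-CW-complex $Y$, let $[Y]\in\Sw(W)$ be the class of $\Sigma^\infty_+Y$. Cells with proper isotropy contribute induced classes, so $\phi[Y]=\chi(Y^{\overline W})$.

(i) The $W$-category $\cA$ is the filtered colimit of the $\cA[X]$, where $X$ runs through the finite subcomplexes of $E\overline W$. So $f$ factors through some $\cA[X]$. Local systems of finite spectra on $X/\overline W$ act on $\cA[X]$ by equivariant endofunctors, compatibly with the action of $\Fun(B\overline W,\cS)$ on $\cA$. Therefore $[Y]\cdot\xi_W$, and with it $\phi[Y]$, depends only on the bundle $X\times_{\overline W}Y\to X/\overline W$.

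Let $U$ be an irreducible complex representation of $\overline W$ of dimension $d$. The associated vector bundle on the finite complex $X/\overline W$ becomes trivial on a finite cover. So its Chern character is $d$, and its reduced $K$-theory class is torsion. Hence for some $m\geq1$ the bundle associated with $U^m$ is trivial, and so are its Grassmann bundles. The invariant subspaces of $U^m=U\otimes\mathbb C^m$ correspond to the subspaces of $\mathbb C^m$. We conclude that in $k[x]$
\[
(1+x^d)^m=\sum_i\phi[\Gr_i(U^m)]\,x^i=\sum_i\chi(\Gr_i(\mathbb C^{dm}))\,x^i=(1+x)^{dm}.
\]
Unique factorization gives $1+x^d=(1+x)^d$. This forces $d$ to be a power of $\ell$, and $d=1$ in characteristic zero. A finite group whose irreducible degrees are all powers of $\ell$ has an abelian normal $\ell$-complement \cite[Theorem 6.9]{Isaacs}. This proves (i).

(ii) Choose a surjection $N\to C_p^2$. Let $T$ be the $N$-set consisting of $C_p^2$ and $p$ fixed points. Let $T'$ be the disjoint union of the $p+1$ quotients of $C_p^2$ of order $p$. The decomposition $\Z[1/p][C_p^2]\cong\Z[1/p]\times\Z[1/p,\zeta_p]^{p+1}$ shows that some $N$-map $\Z[T]\to\Z[T']$ is an isomorphism after inverting $p$.

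Maps of permutation modules are sums of composites of transfers and projections. So ours is induced by an $N$-map $S^U\wedge T_+\to S^U\wedge T'_+$ for some complex representation $U$. Its mapping cone $Y$ is a finite pointed $N$-complex with $\widetilde H_*(Y;\Z[1/p])=0$ and $\widetilde\chi(Y^N)=-p$. The smash product of copies of $Y$ indexed by $\overline W/N$ is a finite pointed $\overline W$-complex with fixed set $Y^N$. Its suspension spectrum $Z$ satisfies $Z[1/p]=0$ and $\phi[Z]=-p$, which is nonzero because $p\neq\ell$.

(iii) If $N$ is cyclic, $\overline W$ has the form (a). Otherwise let $A$ be a noncyclic Sylow $p$-subgroup of $N$, and let $Z$ be as in (ii). The group $J=\overline W/A$ has order prime to $p$. Thus the representation ring $R_{\Q_p}(J)$ is $K_0(\Z_p[J])$. Each finitely generated projective $\Z_p[J]$-module $I$ lifts to a projective $\IS^\wedge_p[J]$-module $\widetilde I$, uniquely up to equivalence and compatibly with induction. Since $Z\otimes\IS^\wedge_p\simeq Z$, the spectrum $Z\otimes\widetilde I$ is finite. So $I\mapsto\phi[Z\otimes\widetilde I]$ is an additive map $R_{\Q_p}(J)\to k$. It kills everything induced from proper subgroups, and it does not kill $1$.

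By the Witt--Berman theorem \cite[\S12.6, Theorem 28]{Serre}, a multiple of $1$ prime to $\ell$ is induced from subgroups $C\rtimes Q'$ of the following kind: $C$ is cyclic of order prime to $\ell$, and $Q'$ is an $\ell$-group acting on $C$ through $\mathrm{Gal}(\Q_p(\zeta_{|C|})/\Q_p)=\langle p\rangle$. So $J$ is itself of this kind, and $\overline W$ has the form (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-induction}]
Suppose that $\xi_G\neq0$. There is a minimal subgroup $W$ of finite index with $\xi_W\neq0$; in case (II) this follows from Lemma~\ref{lem-nil}(i). The annihilator of $\xi_W$ is a proper ideal, and by \eqref{frobenius} it contains all classes induced from proper subgroups of finite index. A maximal ideal containing it gives a homomorphism $\phi$ as in Lemma~\ref{lem-quotient}. We show that $W$ is essential, which is a contradiction because then $M(W)=0$.

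In case (I), apply Lemma~\ref{lem-quotient}(iii) with $\overline W=W$.

In case (II), write $W=F\rtimes\langle t\rangle$ with $F$ finite, and choose $m\geq1$ such that $t^m$ is central. Put $\overline W=W/\langle t^{m|F|}\rangle=N\rtimes Q$. Comparing Lemma~\ref{lem-nil}(ii) with Lemma~\ref{lem-quotient}(ii) shows that $N$ is cyclic. Now $\overline W$ contains $F\times C_{|F|}$, and $N$ contains all elements of order prime to $\ell$. So $\ell$ is the only prime that can divide $|F|$. The normal subgroups $N$ and $F$ then intersect trivially and hence commute. The image of $t^{\ell^a}$ lies in $N$ for some $a$. So $\langle t^{\ell^a}\rangle$ is central in $W$, and its index $\ell^a|F|$ is a power of $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm-converse}}\label{sec-converse}

We treat the finite and the infinite essential groups separately. Most of the work concerns the finite ones. We write $\Omega(G)$ for the Burnside ring.

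\begin{proposition}\label{prop-finite}
For every finite essential group $G$ there is a $G$-category $\cC$ such that $\pi_0\bK^G_\cC(X)\to K_0(\cC_{hG})$ is not surjective for any $G$-CW-complex $X$ with $X^G=\emptyset$.
\end{proposition}

For $G=\langle c\rangle\rtimes Q$ of the form (a), the argument is classical. Take the perfect complexes over $\Q$. The spectra $K(\Q H)$ are connective, so the image is generated by rational characters induced from proper subgroups $H$. Such a character vanishes at $c$ if $c\notin H$, and otherwise its value at $c$ is divisible by $[G:H]$. In either case the value is divisible by $\ell$. So the trivial character is not in the image.

Now let $G=N\rtimes Q$ with $N=A\times C$ be of the form (b), where $A\neq1$. Fix an isomorphism $\omega$ from $C$ to the roots of unity of order dividing $|C|$ in $\overline\F_p$. By the hypothesis on the action, $Q$ acts on the field $\F_p(\omega(C))$ so that $\omega$ is equivariant. Adjoin indeterminates that are permuted freely by $Q$, and pass to the perfection. The result is a perfect field $\kappa$ on which $Q$ acts faithfully.

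Choose a formal group over $\F_p$ of height $n\geq\operatorname{rank}A$. Let $E_n$ be the Morava $E$-theory of its base change to $\kappa$, and put
\[
\cO=\pi_0E_n=\mathbb W(\kappa)[[u_1,\dots,u_{n-1}]].
\]
By \cite{GH}, $G$ acts on this $\mathbb E_\infty$-ring through $Q$, fixing the $u_i$. Let $\cC$ be the $G$-category of perfect $E_n$-modules whose homotopy groups have finite length. Put $\chi(M)=\len\pi_0M-\len\pi_1M$.

The category $\cC_{hH}$ consists of the compact objects of $(\Ind\cC)^{hH}$. Since $N$ acts trivially on $\cC$, there is a $Q$-equivariant functor $\cC_{hN}\to\cC$ given by $M\mapsto M_{hN}$. We obtain
\[
\lambda\colon K_0(\cC_{hG})\to K_0(\cC_{hQ})\xrightarrow{\ \chi\ }\Z,\qquad\lambda(M)=\chi(M_{hN}).
\]

For $A'\subset A$ put $R_{A'}=E_n^0(BA')$, and let $R=R_A$. We use the following facts from \cite{HKR}, \cite[Proposition 4.3]{Drinfeld} and \cite[Section 7]{Strickland}. The odd cohomology of $BA'$ vanishes. Each $R_{A'}$ is a reduced local quotient of $R$, finite free over $\cO$ and with residue field $\kappa$. Exactly one minimal prime $\fp$ of $R$ lies outside the supports of all $R_{A'}$ with $A'\neq A$. The quotient $R/\fp$ is the ring of level structures, and it is regular of dimension $n$.

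The group $Q$ acts on $R$ through its actions on $E_n$ and on $A$. It preserves $\fp$, and $R^Q=\pi_0E_n^{hG}$. By Galois descent along $\mathbb W(\kappa^Q)\subset\mathbb W(\kappa)$, every $Q$-stable ideal of $R$ is generated by invariants.

\begin{lemma}\label{lem-parameters}
There are $\bx=(x_1,\dots,x_{n-1})$, $y$ and $y'$ in $R^Q$ such that $(\bx,y)$ and $(\bx,y')$ are systems of parameters of $R$ and
\[
\len R_{A'}/(\bx,y)-\len R_{A'}/(\bx,y')=
\begin{cases}1&\text{if }A'=A,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal of $R$. Choose an invariant $g\notin\fp$ that lies in all the other minimal primes. Then $R[1/g]=(R/\fp)[1/g]$, and $R_{A'}[1/g]=0$ for $A'\neq A$.

By prime avoidance in $R^Q$, choose $x_i\in\fm\cap R^Q$ successively outside
\begin{itemize}
\item the ideal $\fm^2+\fp+(x_1,\dots,x_{i-1})$,
\item the minimal primes of $(x_1,\dots,x_{i-1})$, and
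\item the minimal primes of $\fp+(g,x_1,\dots,x_{i-1})$.
\end{itemize}
This is possible since, for $i\leq n-1$, none of these ideals contains $\fm$. Then $R/(\bx)$ has dimension one. The ideal $\fq=\fp+(\bx)$ is a minimal prime of $(\bx)$, the quotient $R/\fq$ is a discrete valuation ring, and $g\notin\fq$. All other minimal primes of $(\bx)$ contain $g$.

Choose an invariant $a\in\fq$ outside these other primes, and an invariant $\varpi$ that is a uniformizer of $R/\fq$. Put $y=a+g\varpi^2$ and $y'=a+g\varpi$. These elements agree and are nonzero modulo each of the other primes, and in $R/\fq$ their valuations differ by one. The module $M=R_{A'}/(\bx)$ is Cohen--Macaulay of dimension one. So by \cite[Lemma A.2.7]{Fulton},
\[
\len M/yM=\sum_{\fq'}\len M_{\fq'}\cdot\len R/(\fq',y),
\]
where $\fq'$ runs through the minimal primes of $(\bx)$, and likewise for $y'$. The difference is $\len M_\fq$. As $g\notin\fq$, this is $1$ for $A'=A$ and $0$ otherwise.
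\end{proof}

\begin{lemma}\label{lem-class}
There is $\theta\in K_0(\cC_{hG})$ with $\lambda([T]\cdot\theta)=|T^N|$ for all finite $G$-sets $T$.
\end{lemma}

\begin{proof}
Let $\psi$ be a power of $\omega$. The idempotent of $\mathbb W(\kappa)[C]$ belonging to $\psi$ is $Q$-invariant. Since $|G/A|$ is invertible in $\cO$, it splits a summand $E_n(\psi)$ off the $G/A$-equivariant module $E_n[C]$. For a subgroup $N'=A'\times C'$ of $N$, the module $E_n(\psi)^{hN'}$ is $E_n^{BA'}$ if $\psi$ is trivial on $C'$, and it is zero otherwise.

The elements of $R^Q$ act on all $G$-equivariant $E_n$-modules, so we can form the iterated cofiber $M(\psi,y)=E_n(\psi)/(\bx,y)$. The sequence $(\bx,y)$ is regular on each $R_{A'}$. Hence the underlying module of $M(\psi,y)$ lies in $\cC$, and
\begin{equation}\label{euler}
\chi\bigl(M(\psi,y)^{hN'}\bigr)=
\begin{cases}\len R_{A'}/(\bx,y)&\text{if $\psi$ is trivial on $C'$,}\\0&\text{otherwise.}\end{cases}
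\end{equation}

For $H\subset G$ the Tate spectrum $E_n^{tH}$ is $K(n)$-acyclic \cite{HS}; that is, its quotient by $(p,u_1,\dots,u_{n-1})$ vanishes. Each of these elements has a power in $(\bx,y)R^Q$ and so acts nilpotently on $E_n^{tH}/(\bx,y)$. It follows that $E_n^{tH}/(\bx,y)=0$. Consequently the Tate constructions of $M(\psi,y)$ and of $\map_{E_n}(M(\psi,y),M')$ vanish, for every equivariant module $M'$. The first vanishing lets us replace fixed points by orbits in \eqref{euler}. The second shows that $\map_{E_n}(M(\psi,y),-)^{hG}$ preserves colimits, so $M(\psi,y)\in\cC_{hG}$. The same holds for $y'$.

For $d$ dividing $|C|$ let $\psi_d=\omega^{|C|/d}$, which is trivial on $C'$ exactly when $d$ divides $[C:C']$. With $\mu$ the M\"obius function, put
\[
\theta=\sum_{d}\mu(d)\bigl([M(\psi_d,y)]-[M(\psi_d,y')]\bigr).
\]
By \eqref{euler} and Lemma~\ref{lem-parameters}, $\chi(\theta_{hN'})$ is $1$ for $N'=N$ and $0$ otherwise. Finally, $\lambda([T]\cdot\theta)$ is the sum of the numbers $\chi(\theta_{hN'})$ over the $N$-orbits $N/N'$ of $T$.
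\end{proof}

\begin{lemma}\label{lem-negative}
For $Q'\subset Q$ and $i<0$, multiplication by $\ell$ is bijective on $K_i(\cC_{hQ'})$.
\end{lemma}

\begin{proof}
By Galois descent, $\cC_{hQ'}$ is the category defined like $\cC$ for the field $\kappa^{Q'}$. So we may assume $Q'=1$. Let $e$ be the connective cover of $E_n$, with $\pi_*e=\cO[u]$. Let $\cD$ consist of the perfect $e$-modules on which $p,u_1,\dots,u_{n-1}$ act nilpotently. Inverting $u$ gives a Karoubi sequence $\cD'\to\cD\to\cC$, where $\cD'$ consists of the modules whose total homotopy has finite length. This category has a bounded $t$-structure with noetherian heart, so its negative $K$-groups vanish \cite[Theorem 1.2]{AGH}. Hence $K_i(\cC)\cong K_i(\cD)$ for $i<0$.

For a connective ring spectrum $b$ in which $\ell$ is invertible, $K(b)\to K(\pi_0b)$ is a mod $\ell$ equivalence. Indeed, it is bijective in degrees $\leq0$ \cite[Theorem 9.53]{BGT}, and the fiber of $BGL(b)\to BGL(\pi_0b)$ is simply connected with uniquely $\ell$-divisible homotopy groups.

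Now $K(\cD)$ is the total fiber of the cube of $K$-theory spectra obtained from $e$ by inverting subsets of $\{p,u_1,\dots,u_{n-1}\}$. The corresponding total fiber for the regular ring $\cO$ is $K(\kappa)$. So $K(\cD)\to K(\kappa)$ is a mod $\ell$ equivalence. It is surjective on $\pi_0$, as one sees from the Koszul complex, and $K(\kappa)$ is connective. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-finite} for the form \textup{(b)}]
By Dress's description of the idempotents of $\Omega(G)_{(\ell)}$ \cite{Dress}, there are an integer $d$ prime to $\ell$ and $b\in\Omega(G)$ such that $|b^H|=d$ for $H\supset N$ and $|b^H|=0$ for all other $H$. Finite $G$-sets act on $\cC$ by equivariant endofunctors, so $b$ acts naturally on $\bK^G_\cC(X)$. It acts by zero on $\bK^G_\cC(G/H)$ if $H\not\supset N$. By induction over cells, every element of $\pi_0\bK^G_\cC(X,X^N)$ is killed by a power of $b$.

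Suppose that $\theta$ is in the image of $\pi_0\bK^G_\cC(X)$. Then some $b^j\theta$ comes from $\pi_0\bK^G_\cC(X^N)$. The functor $\cC_{hN}\to\cC$ induces a natural map $\bK^G_\cC(Y)\to\bK^Q_\cC(Y)$ for $Q$-CW-complexes $Y$. So the image of $b^j\theta$ in $K_0(\cC_{hQ})$ comes from $\pi_0\bK^Q_\cC(X^N)$.

By Lemma~\ref{lem-negative}, each spectrum $K(\cC_{hQ'})/\ell$ is connective, with $\pi_0$ equal to $K_0(\cC_{hQ'})/\ell$. Since $X^N$ has no $Q$-fixed point, our class is congruent modulo $\ell$ to a sum of classes induced from proper subgroups $Q'$. On such a class $\chi$ is divisible by $[Q:Q']$. Hence $\ell$ divides $\lambda(b^j\theta)$. But this number is $d^j$ by Lemma~\ref{lem-class}, a contradiction.
\end{proof}

For the infinite essential groups we need a consequence of the Segal conjecture.

\begin{lemma}\label{lem-segal}
Let $J$ be a finite group and $Y$ a finite $J$-CW-complex. If $\Sigma^\infty_+Y_{hJ}\to\Sigma^\infty_+BJ$ has a section, then every subgroup $P\subset J$ of prime power order has a fixed point in $Y$.
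\end{lemma}

\begin{proof}
Suppose $Y^P=\emptyset$. Choose $b\in\Omega(J)$ such that $|b^H|\neq0$ exactly for the conjugates $H$ of $P$. Then $b$ restricts to zero on all isotropy groups of $Y$, so its image in the stable cohomotopy ring $\pi^0(Y_{hJ})$ is nilpotent. The section makes $\pi^0(BJ)\to\pi^0(Y_{hJ})$ injective. Hence $b$ is nilpotent in $\pi^0(BJ)$, and so in $\pi^0(BP)$. But $\Omega(P)\to\pi^0(BP)$ is injective \cite{Carlsson}, and $|b^P|\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
Let $G\subset V$ be finite and essential, and let $\cC$ be as in Proposition~\ref{prop-finite}. Since $K$-theory preserves direct sums, $\bK^V_{\ind_G^V\cC}(X)\simeq\bK^G_\cC(X)$. So surjectivity in $K$-theory forces $(E_\ff V)^G\neq\emptyset$, that is, $G\in\ff$. There are only finitely many conjugacy classes of finite subgroups of $V$. It remains to deal with the infinite essential subgroups.

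Consider the localizing invariants
\[
F=\THH(-)_{hS^1}\qquad\text{and}\qquad E=\map\bigl(F(\cS_{hV}),F(-)\bigr).
\]
By hypothesis, the identity in $\pi_0E(\cS_{hV})$ comes from $\pi_0\bE^V_\cS(X)$ for a cocompact subcomplex $X\subset E_\ff V$. As $X$ has finitely many orbits of cells, this says that $\mathbf F^V_\cS(X)\to\mathbf F^V_\cS(\pt)$ has a section.

For a $V$-set $T$, the spectrum $F(\cS[T]_{hV})$ is the suspension spectrum of $(\mathcal L(T_{hV}))_{hS^1}$, where $\mathcal L$ denotes free loops. This space covers $(\mathcal LBV)_{hS^1}$, with fiber $T^g$ over the loop $g$. If $g$ has infinite order, the component of $g$ is $BJ$ for the finite group $J=Z_V(g)/\langle g\rangle$. Thus $\mathbf F^V_\cS(X)\to\mathbf F^V_\cS(\pt)$ is a direct sum of maps indexed by conjugacy classes, and the summand for $g$ is
\[
\Sigma^\infty_+(X^g)_{hJ}\to\Sigma^\infty_+BJ .
\]
This map therefore has a section. Moreover $X^g$ is a finite complex, since $X$ has only finitely many cells with infinite isotropy.

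Let $W\subset V$ be infinite and essential, with central subgroup $\langle g\rangle$ of prime power index. Lemma~\ref{lem-segal} applied to $W/\langle g\rangle\subset J$ gives $X^W\neq\emptyset$. So $W$ is contained in an isotropy group of $X$. These groups belong to $\ff$ and form finitely many conjugacy classes.
\end{proof}

\section{Proof of Corollary~\ref{cor-min}}

An infinite group in $\fmin$ can be written as $C\times(P\rtimes\langle t\rangle)$, where $P$ is a finite $p$-group, $t$ acts with $p$-power order, and $C$ is cyclic of order prime to $p$. Equivalently, it is finite-by-$\Z$, its quotient by the center is a $p$-group, and the prime-to-$p$ part of its torsion subgroup is cyclic. It follows that $\fmin$ is closed under subgroups.

By the transitivity principle \cite[Theorem A.10]{FJ} and Theorem~\ref{thm-main}, the first assertion follows once the subgroups in $\fmin$ form an adequate family in every virtually cyclic group $V$. The finite subgroups form finitely many conjugacy classes, so only the infinite essential subgroups $W=P\rtimes\langle t\rangle$ need attention. They have infinite center, so they lie in the subgroup $V_0$ of index at most two that maps onto $C_\infty$. Choose $z$ central in $V_0$ and of infinite order, and put $W'=W\langle z\rangle$. The quotient of $W'$ by its center is a $p$-group. The group $W'/P$ is abelian of rank one and has two generators, so its torsion subgroup is cyclic. Hence $W'\in\fmin$. Only finitely many subgroups of $V$ contain $z$, so the family is adequate.

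Conversely, let a class have the stated property. By Theorem~\ref{thm-converse} it defines an adequate family in each virtually cyclic group, so it contains all essential groups. Let $V=\langle c\rangle\times(P\rtimes\langle t\rangle)$ be as above, where $c$ has order $m$ prime to $p$. The subgroups $W_k=\langle P,ct^{m^k}\rangle$ are essential. An infinite subgroup of $V$ has finitely many conjugates, so some subgroup $H$ in the class contains $W_k$ and $W_{k'}$ with $k<k'$. Then $H$ contains $(ct^{m^k})^{m^{k'-k}}=t^{m^{k'}}$, and hence $c$. So it contains $\langle c\rangle\times(P\rtimes\langle t^{m^j}\rangle)$ for all $j\geq k'$. Choose $j$ such that $m^j\equiv1$ modulo the order of the action of $t$. This subgroup is then isomorphic to $V$, and $V$ belongs to the class. \qed

\end{document}
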